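\documentclass[prl,showkeys,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{Exact Efimov Signal from a Bose-Einstein Condensate\\ Quenched to a Feshbach Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A pulse of the scattering length transfers atoms coherently from a Bose-Einstein condensate into Efimov trimers. The size of the resulting signal has so far been obtained numerically, from trap models or truncated hierarchies. We calculate it exactly at second order in the density $n$, the first order at which the Efimov effect enters. For a square pulse to resonance, we find closed expressions for the numbers of remnant, burst, and missing atoms, for any 3-body parameter and any inelasticity. A stable trimer with binding wavenumber $\kappa$ forms a condensate of $239.7\,n^2/\kappa^6$ trimers per atom. It produces a fringe in the atom condensate whose amplitude grows as the square root of the hold time. For pulses of arbitrary shape and any nonzero inelasticity, the solution is a convergent series.
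\end{abstract}

\keywords{Efimov states, Bose-Einstein condensates, Feshbach resonances, quench dynamics}
\maketitle

In 1970, Vitaly Efimov found that three identical bosons with an infinite scattering length form an infinite tower of bound states \cite{Efimov}. The first experimental evidence came 36 years later from a loss resonance in a thermal gas of cesium \cite{Kraemer}. A Bose-Einstein condensate (BEC) allows a different kind of experiment. All triples of atoms start in the same state, so trimers can be created coherently and then made to interfere with the atoms they came from.

When the scattering length $a$ is much larger than the range $\ell$ of the interaction, the 3-body problem is described by a zero-range theory \cite{Review}. Its parameters are $a$, a wavenumber $\kappa_*$, and an inelasticity $\eta\ge0$ that accounts for decay into deeply-bound molecules. We set $\hbar=m=1$. For $a>0$ there is a dimer with binding energy $1/a^2$. For $a=\infty$ the trimer energies are $-\kappa^2e^{2i\eta/s_0}$, where $\kappa/\kappa_*$ is an integer power of $e^{\pi/s_0}$. The number $s_0=1.00624$ is the only positive root of $\lambda(s)=1$, and we also need the slope at this root:
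\begin{equation}
\lambda(s)=\frac{8\sinh(\pi s/6)}{\sqrt3\,s\cosh(\pi s/2)}\,,\qquad
\rho\equiv-\frac{s_0}{\lambda'(s_0)}=0.7438\,.
\end{equation}

After atom-dimer oscillations were observed in a $^{85}$Rb BEC \cite{Donley}, Braaten, Hammer, and Kusunoki proposed that pulses of $a(t)$ would also create a condensate of Efimov trimers \cite{BHK}. They identified a beat frequency and calculated the shape of the burst from a trimer close to the atom-dimer threshold. The number of trimers and the amplitude and phase of the beat were left undetermined. Since then, condensates have been quenched to resonance \cite{Quench}, trimers have been found among the products \cite{Klauss}, and dimer-trimer beats have been seen in a thermal gas \cite{Yudkin}.

The 2-body stage of the quench has been solved analytically \cite{TwoBody}. The 3-body stage has been studied by numerical calculations for three trapped atoms \cite{Colussi,Trap,Bougas}. In particular, Colussi, Corson, and D'Incao found that the 3-body contact grows as $t^2$ times a log-periodic function, which they could obtain only numerically \cite{Colussi}. The most complete many-body calculations integrate truncated cumulant hierarchies with a finite-range interaction. They show a condensate of triples and oscillations of the condensate fractions \cite{Cumulant}. To our knowledge, no exact expression has been given for the effect of Efimov states on the quenched atom condensate.

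In this Letter, we derive that expression at the first order in the density at which it is nonzero. We first describe the pulse and state the main result. We then reduce the many-body problem to a driven 3-body problem and solve it. From the solution we obtain the trimer condensate, the oscillations of the atom condensate, the burst, and the losses. Finally, we extend the solution to pulses of arbitrary shape.

We consider an ideal BEC of $N=nV$ atoms in a volume $V\to\infty$. The scattering length is zero for $t<0$, follows a pulse $a(t)$ with $1/a(t)$ bounded for $0<t<\tau$, and then returns to zero. Afterwards there are (1) $N_{\rm remnant}$ atoms in the condensate, (2) $N_{\rm burst}$ atoms with nonzero momentum, and (3) $N_{\rm missing}$ atoms lost through the formation of deeply-bound molecules.

Our main result is for the square pulse with $a=\infty$. In terms of $\epsilon=n(\hbar\tau/m)^{3/2}$, it reads
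\begin{equation}
\frac{N_{\rm remnant}}{N}=1-\frac{16\sqrt{2\pi}}{3}\,\epsilon+B\,\epsilon^2+\ldots\,,
\label{main}
\end{equation}
\begin{equation}
B=\frac{512\pi}{9}-48\pi^{3/2}\,{\rm P}\!\!\int_0^\infty\!\! ds\,\frac{s\lambda(s)}{1-\lambda(s)}\,\Phi(s,0)
+96\pi^{5/2}\rho\;{\rm Im}\sum_{j=1}^\infty e^{-2j\eta}\,(i\kappa_*^2\tau)^{ijs_0}\,\Phi(s_0,ijs_0)\,,
\label{B}
\end{equation}
where P denotes the principal value, powers are taken on the principal branch, and
\begin{equation}
\Phi(s,w)=\frac{\tanh(\pi s/2)}{(3+w)\,\Gamma(\frac52+w)}\,F(s,w;\tfrac34)\,,\qquad
F(s,w;\xi)={}_3F_2\!\left(-\tfrac12,\tfrac{1+is}{2},\tfrac{1-is}{2};\,\tfrac12,\tfrac52+w;\,\xi\right).
\label{Phi}
\end{equation}
The term linear in $\epsilon$ follows from the 2-body solution \cite{TwoBody}. The coefficient $B$ includes every trimer and the entire 3-atom continuum. Its mean and first harmonic are
\begin{equation}
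B\approx158+61\,e^{-2\eta}\sin\!\big[s_0\ln(\kappa_*^2\tau)-1.00\big]+\ldots\,.
\label{Bnum}
\end{equation}

We begin with the expansion in the density. Related reductions to few-body dynamics were given by K\"ohler for a BEC \cite{Koehler} and by Sun, Zhang, and Zhai for a thermal gas \cite{Sun}. We describe the initial BEC by a coherent state. Let $\psi_M(t)$ be the $M$-atom wavefunction that evolves from $\psi_M(0)=1$. The mean value of the atom field is
\begin{equation}
\langle\Psi({\bf r})\rangle=\sqrt n\,e^{-nV}\sum_{M}\frac{n^M}{M!}\int d^3r_1\cdots d^3r_M\;
\psi_M^*({\bf r}_1,\ldots,{\bf r}_M)\,\psi_{M+1}({\bf r},{\bf r}_1,\ldots,{\bf r}_M)\,.
\label{Fock}
\end{equation}
If $\eta>0$, the density matrix has further terms in which a loss event has occurred \cite{Lindblad}. Since an event removes three atoms, these terms are of relative order $n^3$ and do not affect our results.

We define connected parts by
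\[
\psi_2=1+u_2\,,\qquad \psi_3=1+u_2(12)+u_2(23)+u_2(31)+u_3\,.
\]
We write their Fourier transforms as $u_2(k)$ and $u_3({\bf p}_1,{\bf p}_2,{\bf p}_3)$, where the ${\bf p}_i$ add up to zero. With $\int_k=\int d^3k/(2\pi)^3$, let
\begin{equation}
A=u_2(k=0)\,,\qquad v(k)=u_3(0,{\bf k},-{\bf k})\,,\qquad Q=v(0)+\int_k u_2^*(k)\,v(k)\,.
\label{defs}
\end{equation}
The integral in (\ref{Fock}) is $V+A$ for $M=1$. For $M=2$ it is $V^2+2A(V+A^*)+Q$, because the norm of $\psi_2$ is conserved. The powers of $V$ cancel against $e^{-nV}$, leaving $\langle\Psi\rangle/\sqrt n=1+nA+n^2(|A|^2+Q/2)$. The condensate density is $|\langle\Psi\rangle|^2$, so through order $n^2$
\begin{equation}
N_{\rm remnant}/N=1+2n\,{\rm Re}\,A+n^2\big(3|A|^2+{\rm Re}\,Q\big)\,.
\label{NQ}
\end{equation}

In the zero-range theory, the Schr\"odinger equations are
\begin{equation}
i\partial_tu_2=k^2u_2-f(t)\,,\qquad
i\partial_tu_3=\tfrac12\sum_i p_i^2\;u_3-\sum_iG(p_i,t)\,.
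\label{Schr}
\end{equation}
The sources $f$ and $G$ are fixed by requiring each $\psi_M$ to be proportional to $1/r-1/a$ when the separation $r$ of a pair goes to zero:
\begin{equation}
1+\int_k\Big[u_2(k)-\frac f{k^2}\Big]=-\frac{f}{4\pi a}\,,\qquad
2u_2(p)+\int_k\Big[u_3({\bf p},{\bf k},-{\bf p}-{\bf k})-\frac{G(p)}{k^2}\Big]=-\frac{G(p)}{4\pi a}\,.
\label{BP}
\end{equation}
These equations allow $Q$ to be simplified. From (\ref{Schr}) we have $\partial_tA=if$ and
\[
i\partial_tQ=-3G(0)+\int_k\big[f^*v(k)-u_2^*(k)G(0)\big]-2\int_ku_2^*(k)G(k)\,.
\]
The $1/k^2$ tails cancel in the first integral. By (\ref{BP}) at $p=0$, it equals $G(0)-2f^*A$ for any $a(t)$. Hence $\partial_tQ=2i(f^*A+W)$, with $W$ defined below. Using $2\,{\rm Re}(if^*A)=-\partial_t|A|^2$, we obtain
\begin{equation}
\frac{N_{\rm remnant}}N=1+2n\,{\rm Re}\,A+2n^2\Big(|A|^2-\int_0^\tau\! dt\;{\rm Im}\,W\Big)\,,\qquad
W=G(0,t)+\int_ku_2^*(k,t)\,G(k,t)\,.
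\label{NW}
\end{equation}

To find $f$ and $G$, we use the Laplace transform $\hat X(z)=i\int_0^\infty dt\,e^{-izt}X(t)$ with ${\rm Im}\,z<0$. It maps $(it)^{w-1}/\Gamma(w)$ to $z^{-w}$. Equations (\ref{Schr}) give $\hat u_2=\hat f/(z+k^2)$ and $\hat u_3=\sum_i\hat G(p_i)/(z+\frac12\sum_ip_i^2)$. The conditions (\ref{BP}) become
\begin{align}
\sqrt z\,\hat f&=4\pi/z+\widehat{f/a}\,,
\label{Abel}\\
\sqrt{z+3p^2/4}\;\hat G(p)-8\pi\int_q\frac{\hat G(q)}{z+p^2+q^2+{\bf p}\cdot{\bf q}}
&=b(p)\equiv8\pi\hat u_2(p)+\widehat{G/a}\,(p)\,.
\label{STM}
\end{align}
The second is a driven Skorniakov--Ter-Martirosian equation. It must be supplemented by the 3-body boundary condition \cite{STM,Review}, which we write as
\begin{equation}
G(p,t)\longrightarrow{\cal A}(t)\,\frac{4}{3p^2}\,\sin\!\big[s_0\ln(\sqrt3\,p/\kappa_*)-i\eta\big]\qquad(p\to\infty)\,.
\label{BC}
\end{equation}

We solve (\ref{STM}) for $z>0$ and then continue in $z$. The left side is diagonalized by a known substitution \cite{Diag}. Set $p=2\sqrt{z/3}\,\sinh x$ and $q=2\sqrt{z/3}\,\sinh y$, and extend $\varphi(x)=p\sqrt{z+3p^2/4}\;\hat G(p)$ to an odd function. After the angular integration, the identity
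\[
z+p^2+q^2\pm pq=\tfrac z3\,[2\cosh(x+y)\mp1]\,[2\cosh(x-y)\pm1]
\]
turns (\ref{STM}) into a convolution equation on the real line:
\begin{equation}
\varphi-K*\varphi=p\,b(p)\,,\qquad K(x)=\frac4{\sqrt3\,\pi}\ln\frac{2\cosh x+1}{2\cosh x-1}\,.
\label{conv}
\end{equation}
We will repeatedly use the integral
\begin{equation}
\int_0^\infty dx\,\frac{\sin(sx)\sinh x}{\sinh^2x+\sin^2\alpha}
=\frac\pi2\,\frac{\sinh[s(\pi/2-\alpha)]}{\cos\alpha\,\cosh(\pi s/2)}\qquad(0<\alpha<\pi/2)\,,
\label{int}
\end{equation}
which follows by extending the range to the real line and shifting the contour by $i\pi$. The case $\alpha=\pi/3$ gives the sine transform of $K'$, and shows that the Fourier transform of $K$ is $\lambda(s)$. The solution of (\ref{conv}) is therefore
\begin{equation}
\varphi(x)=p\,b(p)+\int_0^\infty dy\,\big[g(x-y)-g(x+y)\big]\,q\,b(q)\,,\qquad
g(x)=\int_0^\infty d\mu(s)\,\frac{\cos sx}{s}\,,
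\label{Green}
\end{equation}
\begin{equation}
d\mu(s)=\Big[\frac1\pi\,{\rm P}\frac{s\lambda(s)}{1-\lambda(s)}+\rho\cot\theta\;\delta(s-s_0)\Big]ds\,,\qquad
\theta=s_0\ln\frac{\sqrt z}{\kappa_*}-i\eta\,.
\label{mu}
\end{equation}
Indeed, $g=K+K*g$ holds for any coefficient of the delta function, so (\ref{conv}) is satisfied. At large $x$, the principal value contributes $-(\rho/s_0)\sin s_0x$ to $g$, so that $g\to(\rho/s_0)\cos(s_0x+\theta)/\sin\theta$. Thus $\varphi$ becomes proportional to $\sin(s_0x+\theta)$, which is the condition (\ref{BC}). The solution is unique unless $\sin\theta=0$, since the only bounded odd solution of the homogeneous equation is $\sin s_0x$.

For real $p$ and ${\rm Im}\,z<0$, we have $0\le{\rm Im}\,x<\pi/2$, so we need $g$ in the strip $|{\rm Im}\,x|\le\pi$. At large $s$,
\[
\frac{\lambda}{1-\lambda}=\sum_{l=1}^3e^{-l\pi s/3}P_l(1/s)+O(e^{-4\pi s/3})\,,
\]
where the $P_l$ are polynomials without constant terms. The large-$s$ part of $g$ is then a finite sum of exponential integrals plus a remainder that converges throughout the strip. It follows that $g$ continues into the strip on both sides of the imaginary axis. It is bounded there except for singularities at $x=\pm il\pi/3$ ($l=1,2,3$), which are at most logarithmic.

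For $a=\infty$, Eq.~(\ref{Abel}) gives $\hat f=4\pi z^{-3/2}$, and hence $A=(16\sqrt\pi/3)(it)^{3/2}$. The source in (\ref{conv}) is then the derivative of the kernel itself: $p\,b(p)=-12\pi^3z^{-2}K'(x)$. Since $K+g*K=g$, we get $\varphi=-12\pi^3z^{-2}g'(x)$, or
\begin{equation}
\hat G(p,z)=\frac{6\sqrt3\,\pi^3}{z^3}\int_0^\infty d\mu(s)\,\frac{\sin sx}{\sinh x\cosh x}\,.
\label{G}
\end{equation}
This determines the 3-body wavefunction at all times after the quench.

We first consider the trimer condensate, taking $\eta=0$. Near a trimer pole, $\cot\theta\to2\kappa^2/[s_0(z-\kappa^2)]$, so $\hat G$ has the residue
\begin{equation}
G_T(p)=\frac{12\sqrt3\,\pi^3\rho}{s_0\kappa^4}\,\frac{\sin s_0x}{\sinh x\cosh x}\,.
\label{GT}
\end{equation}
The residue of $\hat\psi_3=(z+H)^{-1}1$ is $c\,\psi_T$, where $\psi_T$ is the real normalized trimer wavefunction and $c$ is its integral over the relative coordinates. Evaluating this residue at zero momenta gives $c^2=3G_T(0)/\kappa^2=36\sqrt3\,\pi^3\rho/\kappa^6$. A trimer at rest is annihilated by $T=(6V)^{-1/2}\int\psi_T\Psi\Psi\Psi$. At leading order $\langle\Psi\Psi\Psi\rangle=n^{3/2}\psi_3$, so $\langle T\rangle=(n^3V/6)^{1/2}c\,e^{i\kappa^2t}$. The number $N_T=|\langle T\rangle|^2$ of condensed trimers during the pulse is macroscopic:
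\begin{equation}
N_T/N=6\sqrt3\,\pi^3\rho\;n^2/\kappa^6=239.7\,n^2/\kappa^6\,.
\label{NT}
\end{equation}
As a check on the normalization, we insert (\ref{GT}) into the adiabatic relation for the trimer energy:
\[
\frac{\partial E}{\partial(1/a)}=-\frac3{4\pi}\int_p\frac{G_T^2}{c^2}
=-\frac{\pi\rho}{s_0^2}\,(1-{\rm sech}\,\pi s_0)\,\kappa=-2.1127\,\kappa\,.
\]
This is the value obtained by Castin and Werner from the bound-state wavefunction \cite{CW}.

We now consider the atom condensate and derive (\ref{B}). For $\eta>0$, the series
\begin{equation}
\cot\theta=i+2i\sum_{j=1}^\infty e^{-2j\eta}\,(z/\kappa_*^2)^{-ijs_0}
\label{cot}
\end{equation}
converges uniformly in ${\rm Im}\,z<0$. The case $\eta=0$ follows as a limit. The series splits $d\mu$ into components proportional to $z^{-w}$, with $w=0$ or $w=ijs_0$. The corresponding components of $\hat G$ are analytic away from the negative $z$ axis, so those of $G$ are analytic in $\beta=it$ for ${\rm Re}\,\beta>0$. Likewise, $u_2^*$ is $u_2$ evaluated at $\beta'=-it$. We can therefore calculate each component of $W$ for independent positive $\beta$ and $\beta'$ and then continue to real time.

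Let $z'$ be the Laplace variable conjugate to $\beta'$, and set $\sin\alpha=\sqrt{3z'/4z}$. By (\ref{G}) and (\ref{int}), the double transform of $W$ is
\begin{equation}
\hat W=\frac1{z'}\Big[\hat G(0)+\frac{4\pi}{\sqrt{z'}}\int_p\frac{\hat G(p)}{z'+p^2}\Big]
=\frac{6\sqrt3\,\pi^3}{z^3z'}\int d\mu(s)
\Big[s-\frac{\sinh s\alpha}{\sin\alpha\cos\alpha}+\tanh\frac{\pi s}2\,\frac{\cosh s\alpha}{\sin\alpha\cos\alpha}\Big].
\label{What}
\end{equation}
Since $d\mu/ds=O(e^{-\pi s/3})$, the expansion in powers of $\sqrt{z'/z}$ converges for $|z'|<|z|$. It can be inverted in $z$ term by term, and the result has exponential type at most $\beta$ in $z'$. For $\beta'>\beta$, it can then be inverted in $z'$ term by term on a contour around the negative axis. The first two terms in the last bracket together produce only non-negative integer powers of $z'$, which do not contribute. In the third term we use
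\[
\frac{\cosh s\alpha}{\cos\alpha}=\sum_{l=0}^\infty d_l(s)\sin^{2l}\alpha\,,\qquad
d_l(s)=\frac{(\frac{1+is}2)_l\,(\frac{1-is}2)_l}{(\frac12)_l\;l!}\,,
\]
where $(x)_l$ is the rising factorial. The integrand of (\ref{What}) becomes
\[
12\pi^3\tanh(\pi s/2)\sum_l d_l(s)\,(3/4)^l\,z'^{\,l-3/2}z^{-l-5/2}\,.
\]
We multiply by $z^{-w}$ and invert, using $1/\Gamma(\frac32-l)=(-1)^l(-\frac12)_l/\Gamma(\frac32)$. The result is
\begin{equation}
24\pi^{5/2}\tanh\frac{\pi s}2\;\frac{\beta'^{1/2}\beta^{3/2+w}}{\Gamma(\frac52+w)}\,
F\Big(s,w;-\frac{3\beta}{4\beta'}\Big)\,.
\label{Wbeta}
\end{equation}

The series in $l$ converges uniformly for $|\beta|\le|\beta'|$, which includes real time. For bounded $s$ the convergence is geometric. For the integral over large $s$, where $w=0$, consider the positive numbers $e_l=(3/4)^l\int_0^\infty ds\,e^{-\pi s/3}d_l(s)$. With $\sin^2\alpha=3\xi/4$, their generating function is
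\[
\sum_le_l\,\xi^l=\int_0^\infty ds\;e^{-\pi s/3}\,\frac{\cosh s\alpha}{\cos\alpha}=O\Big(\frac1{1-\xi}\Big)\,.
\]
Taking $\xi=1-1/l$ shows that $e_l=O(l)$. The remaining factor in $F$ is $(-\frac12)_l/(\frac52)_l=O(l^{-3})$, so the sum converges absolutely.

At $\beta=-\beta'=it$, the expression (\ref{Wbeta}) equals $24\pi^{5/2}\,i\,t^2(it)^w(3+w)\,\Phi(s,w)$. Its integral over $0<t<\tau$ is $24\pi^{5/2}\,i\,\tau^3(i\tau)^w\Phi(s,w)$. We insert this into (\ref{NW}) with the weights from (\ref{mu}) and (\ref{cot}). The constant $i$ in (\ref{cot}) drops out of ${\rm Im}\,W$, and $2|A|^2=512\pi\tau^3/9$. This gives (\ref{main}) and (\ref{B}). Since $|(\frac52+ijs_0)_l|\ge(\frac52)_l$, the factor $F$ is bounded in $j$. Stirling's formula then shows that the terms of the sum in (\ref{B}) are $O(j^{-3})$, uniformly for $\eta\ge0$.

The log-periodic function $B$ contains an oscillation at the binding energy of every trimer. We can isolate one of them for a square pulse with any value of $a$. Take $\eta=0$, and let $\kappa^2$ be the binding energy at that $a$. The trimer contributes $c\,e^{i\kappa^2\tau}\psi_T$ to $u_3$. By (\ref{defs}) and (\ref{NQ}), its contribution to $N_{\rm remnant}/N$ is
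\[
\delta=n^2c\;{\rm Re}\Big[e^{i\kappa^2\tau}\int\psi_2^*(r,\tau)\,\psi_T\Big]\,,
\]
where the integral is over the relative coordinates. If $1/\kappa$ is small compared to $|a|$ and $\sqrt\tau$, then $\psi_2\approx f/(4\pi r)$ across the trimer and $\psi_T$ has its resonant form. We then need
\[
c\int\frac{\psi_T}r=\int_k\frac{4\pi}{k^2}\,\frac{G_T(0)+2G_T(k)}{\kappa^2+k^2}
=\frac{8\pi}{\kappa^2}\int_k\frac{G_T(k)}{k^2}
=\frac{48\pi^3\rho\tanh(\pi s_0/2)}{s_0\,\kappa^5}\,.
\]
The second step uses partial fractions and the homogeneous form of (\ref{STM}) at $p=0$. The third uses (\ref{int}) with $\alpha\to0$. The solution of (\ref{Abel}) is $f=4\pi a\,[e^{it/a^2}{\rm erfc}(-\sqrt{it}/a)-1]$. Its limits at short and long times give
\begin{align}
\delta&\approx1140\;n^2\kappa^{-5}\sqrt\tau\,\cos(\kappa^2\tau-\pi/4)
&&(\kappa^{-2}\ll\tau\ll a^2)\,,
\label{fringe1}\\
\delta&\approx1011\;n^2\kappa^{-5}a\,\big\{2\Theta(a)\cos[(\kappa^2-a^{-2})\tau]-\cos\kappa^2\tau\big\}
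&&(\kappa^{-2}\ll a^2\ll\tau)\,,
\label{fringe2}
\end{align}
where $\Theta$ is the step function. The amplitude in (\ref{fringe1}) exceeds $N_T/N$ by the factor $4.76\,\kappa\sqrt\tau$, because the trimer interferes with a pair amplitude that keeps growing. The first term in (\ref{fringe2}) has the trimer-dimer beat frequency predicted in Ref.~\cite{BHK}. The second is at the trimer frequency itself. It is half as strong, and it persists for $a<0$, where there is no dimer. A line at this frequency was found numerically for thermal gases in Ref.~\cite{Bougas}.

We next consider the burst. For $k\ne0$, the occupation number is
\[
n_k=n\,e^{-nV}\sum_M\frac{n^M}{M!\,V}\int d^3r_1\cdots d^3r_M\,
\Big|\int d^3r\,e^{-i{\bf k}\cdot{\bf r}}\,\psi_{M+1}\Big|^2\,.
\]
Keeping $M=1$ and $M=2$, we find that the terms proportional to $V$ again cancel, and
\begin{equation}
n_k=n^2|u_2(k)|^2+n^3\Big\{2\,{\rm Re}\big[u_2^*(k)\,v(k)\big]
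+\frac12\int_q\big|u_3({\bf k},{\bf q},-{\bf k}-{\bf q})\big|^2\Big\}\,.
\label{burst}
\end{equation}
With (\ref{G}), this gives the spectrum and its absolute normalization in terms of explicit integrals. The square of one trimer term in $u_3$ gives $N_T/V$ times the momentum distribution of that trimer, which is known \cite{CW}. The cross terms are of the same order in $n$. The burst is therefore not simply the sum of a pair component and a trimer component.

The missing atoms are determined by the amplitude ${\cal A}$ in (\ref{BC}). From (\ref{G}), $\hat{\cal A}=6\sqrt3\,\pi^3\rho/(z^2\sin\theta)$. Expanding $1/\sin\theta=2i\sum_{j\ge0}e^{-i(2j+1)\theta}$, we get
\begin{equation}
{\cal A}(t)=-12\sqrt3\,\pi^3\rho\;t\,Y(t)\,,\qquad
Y(t)=\sum_{j=0}^\infty\frac{e^{-(2j+1)\eta}\,(i\kappa_*^2t)^{i(j+1/2)s_0}}{\Gamma\big(2+i(j+\frac12)s_0\big)}\,.
\label{Y}
\end{equation}
The terms are $O(j^{-3/2})$. The 3-body contact is proportional to $|{\cal A}|^2$, and it equals $\kappa^2$ for one trimer \cite{Contact}. By (\ref{GT}), a normalized trimer has ${\cal A}^2=4\sqrt3\,\pi^3\rho\,\kappa^2/s_0^2$. Since $\psi_3$ enters with the weight $n^3/6$, the contact density is
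\begin{equation}
{\cal C}_3=6\sqrt3\,\pi^3\rho\,s_0^2\;n^3t^2\,|Y(t)|^2\,.
\label{C3}
\end{equation}
This is the closed form of the log-periodic function of Ref.~\cite{Colussi}, and it provides a second check. In units of $n^{5/3}(t/t_n)^2$, where $t_n=2(6\pi^2n)^{-2/3}$, we have ${\cal C}_3=4.21\,|Y|^2$. For the value $\eta=0.06$ used there, this varies between about 0.5 and 2.2. Their numerical fit varies between 0.55 and 2.25.

The incoming and outgoing waves in (\ref{BC}) have amplitudes proportional to $e^{\pm\eta}$, so the absorbed flux is proportional to $|{\cal A}|^2\sinh2\eta$. The constant is fixed by the width $4\eta\kappa^2/s_0$ of a trimer at small $\eta$. The rate of loss events per volume is thus $(2/s_0)\sinh(2\eta)\,{\cal C}_3$, and each event removes three atoms:
\begin{equation}
N_{\rm missing}/N=36\sqrt3\,\pi^3\rho\,s_0\sinh(2\eta)\;n^2\int_0^\tau dt\;t^2\,|Y(t)|^2\,.
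\label{missing}
\end{equation}
Equations (\ref{main}) and (\ref{missing}) also determine $N_{\rm burst}=N-N_{\rm remnant}-N_{\rm missing}$.

Efimov states of alkali atoms always have $\eta>0$. In this case our solution extends to any pulse with bounded $1/a(t)$, including double pulses like those of Refs.~\cite{Donley,BHK}. Let ${\cal S}$ be the map $b\mapsto\hat G$ given by (\ref{Green}), and let ${\cal S}_0$ be multiplication by $z^{-1/2}$. Both act as retarded convolutions in time. Iterating (\ref{Abel}) and (\ref{STM}) gives
\begin{equation}
f=\sum_{l=0}^\infty\big({\cal S}_0\,a^{-1}\big)^l\,8\sqrt{\pi it}\,,\qquad
G=8\pi\sum_{l=0}^\infty\big({\cal S}\,a^{-1}\big)^l\,{\cal S}\,u_2\,.
\label{series}
\end{equation}
To prove convergence, we bound ${\cal S}$ on square-integrable functions of $p$, with measure $p^2dp$. Let ${\rm Im}\,z=-\sigma$ and $\zeta=\sigma/|z|$. The first term of (\ref{Green}) is multiplication by $(z+3p^2/4)^{-1/2}$, whose norm is at most $\sigma^{-1/2}$. The second term maps $q\,b(q)$ to $p\,\hat G(p)$ with the kernel
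\[
\frac{\sqrt3}2\,\frac{g(x-y)-g(x+y)}{\sqrt{z+3p^2/4}\,\sqrt{z+3q^2/4}}\,.
\]
The phase of $dx/dp=(\sqrt3/2)(z+3p^2/4)^{-1/2}$ lies between 0 and $\frac12|\arg z|$, so $|{\rm Re}(x\pm y)|\ge\frac12\zeta\,|x\pm y|$. The distance of $x\pm y$ from the singularities of $g$ is therefore at least of order $\zeta$. Since $|\cot\theta|\le\coth\eta$, we have $|g|\le C(1+|\ln\zeta|)$, where $C$ denotes constants that depend only on $\eta$. The Hilbert-Schmidt norm of the kernel is at most
\[
C\,(1+|\ln\zeta|)\int_0^\infty\frac{dp}{|z+3p^2/4|}\;\le\;\frac{C\,(1+|\ln\zeta|)^2}{|z|^{1/2}}\;\le\;\frac C{\sqrt\sigma}\,.
\]
By Plancherel's theorem, ${\cal S}_0$ and ${\cal S}$ have norms at most $C/\sqrt\sigma$ on functions that are square integrable in time with weight $e^{-2\sigma t}$. We are free to choose $\sqrt\sigma>C\sup|1/a|$, and then both series in (\ref{series}) converge geometrically in this norm. They thus converge on every finite time interval, however long the pulse. The value $G(0,t)$ needed in (\ref{NW}) follows from (\ref{STM}) at $p=0$, which has the same form as (\ref{Abel}).

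Like virial coefficients, our results are exact coefficients of an expansion in the density. We have not bounded the higher orders, which involve four or more atoms. The square-pulse formulas should apply when $\epsilon\ll1$, when $\ell$ is small compared to $\sqrt\tau$ and $1/\kappa$, and when the switching is fast compared to $\tau$ and $1/\kappa^2$. For $^{85}$Rb at $n=2\times10^{11}\,{\rm cm}^{-3}$, a pulse of $240\,\mu$s has $\epsilon\approx0.015$. The leading depletion is then 20\%, and the first harmonic in (\ref{Bnum}) has an amplitude of about 1\% of the atoms. If $n$ and $\tau$ are varied with $\epsilon$ fixed, every scale-invariant contribution stays constant. The remaining variation of the condensate fraction is an Efimov signal, and (\ref{B}) predicts its leading term from $\kappa_*$ and $\eta$ alone.

\end{document}
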